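\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\stab}{{\rm STAB}}
\newcommand{\estab}{{\rm ESTAB}}
\newcommand{\astab}{{\rm ASTAB}}
\newcommand{\LS}{{\rm LS}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{myclaim}{Claim}

\begin{document}

\title{Lov\'asz-Schrijver PSD-operator beyond Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph $G$ is $\LS_+$-perfect if the Lov\'asz-Schrijver relaxation $\LS_+(G)$ equals its stable set polytope $\stab(G)$. The $\LS_+$-Perfect Graph Conjecture predicts that every nontrivial facet of such a graph is a joined antiweb constraint; this is known for claw-free graphs. We show that the validity of a facet for $\LS_+(G)$ is a linear feasibility problem. With this tool we verify the conjecture for all graphs with stability number at most three, with or without claws, and for two families of facets with unbounded stability number. We also prove, for every graph, that $\LS_+(G)$ is a polytope only if it equals $\stab(G)$. The full conjecture remains open.
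\end{abstract}

\section{Introduction}

This work concerns the graphs whose stable set polytope is obtained by one round of the positive semi-definite operator of Lov\'asz and Schrijver \cite{LS}.

Let $G=(V,E)$ be a graph with $n$ nodes and stability number $\alpha(G)$. The \emph{stable set polytope} $\stab(G)$ is the convex hull of the incidence vectors of its stable sets, and its \emph{edge relaxation} is
\[
\estab(G)=\{x\in[0,1]^V : x_j+x_k\le 1,\ jk\in E\}.
\]
For perfect graphs, three conditions coincide and characterize the class: clique constraints describe $\stab(G)$, the theta body equals $\stab(G)$, and the theta body is a polytope \cite{GLS}. One would like an analogous theorem for stronger relaxations.

\paragraph{Linear relaxations and related graphs.}
The \emph{antiweb} $A^k_m$ has nodes $0,\dots,m-1$, and $ij$ is an edge when $k\le|i-j|\le m-k$. Cliques, odd holes and odd antiholes are examples. If the complete join of antiwebs $A_1,\dots,A_s$ and a clique $Q$ is an induced subgraph of $G$, it yields the \emph{joined antiweb constraint}
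\[
\sum_{t\le s}\frac{x(A_t)}{\alpha(A_t)}+x(Q)\le 1 .
\]
These constraints and nonnegativity define the polytope $\astab^*(G)$. We write $G\ominus v$ for the graph obtained by deleting $v$ and its neighbors, and call $G$ \emph{near-bipartite} if $G\ominus v$ is bipartite for all $v$.

\paragraph{A semi-definite relaxation and $\LS_+$-perfect graphs.}
Applying the operator $\LS_+$ to $\estab(G)$ gives a convex set $\LS_+(G)$ with
\[
\stab(G)\subseteq\LS_+(G)\subseteq\astab^*(G),
\]
see \cite{LS}. The graph $G$ is \emph{$\LS_+$-perfect} if the first inclusion is an equality. The following conjecture is due to Bianchi, Escalante, Nasini and Tun\c{c}el \cite{BENT17}; we use the form given in \cite{ENW}.

\begin{conjecture}[$\LS_+$-Perfect Graph Conjecture]\label{conj}
The $\LS_+$-perfect graphs are exactly the graphs with $\stab(G)=\astab^*(G)$.
\end{conjecture}

It has been verified for near-perfect and fs-perfect graphs \cite{BENT11,BENT17}, webs \cite{EN}, line graphs \cite{ENW}, and some classes defined by clique cutsets \cite{W}. The closest earlier result is the theorem of Bianchi, Escalante, Nasini and Wagler \cite{BENW} that it holds for claw-free graphs, which include all graphs with $\alpha(G)=2$. Their method is to locate known $\LS_+$-imperfect subgraphs with the help of the structure of the class.

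\paragraph{The conjecture beyond claw-free graphs.}
We work with the facets directly. Let $a^Tx\le b$ be a facet of $\stab(G)$ with \emph{full support}, that is, $a>0$. Its \emph{roots} are the stable sets of weight $b$. An \emph{exchange} passes from a root $C+j$ to another root $C+k$. Then $jk$ is an edge and $a_j=a_k$, and we call $jk$ \emph{critical}. The \emph{critical graph} consists of $V$ and the critical edges. A node $i$ \emph{forces} a node $j\neq i$ if every root containing $i$ contains $j$.

It suffices to study full-support facets of \emph{co-connected} graphs, those with a connected complement (see Section~\ref{sec:facets}). For these, Conjecture~\ref{conj} says that an $\LS_+$-perfect graph must be an antiweb. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be co-connected and $\LS_+$-perfect, and let $a^Tx\le b$ be a full-support facet of $\stab(G)$. Then $G$ is an antiweb in each of the following cases:
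\begin{itemize}
\item[(a)] $G$ is claw-free;
\item[(b)] every root has at most three nodes;
\item[(c)] the critical graph is connected and contains a cycle;
\item[(d)] no node forces another one, and $a(V)\ge\frac52 b$.
\end{itemize}
Hence Conjecture~\ref{conj} holds for every graph in which all full-support facets of co-connected induced subgraphs are of these types. In particular, it holds for all graphs with $\alpha(G)\le 3$.
\end{theorem}

Case (a) is the theorem of \cite{BENW}; the other three are new. Case (b) removes claw-freeness from the longest case of \cite{BENW} and allows arbitrary coefficients. Cases (c) and (d) put no bound on the stability number.

In \cite{BENT17} it is further conjectured that the four conditions
\[
\stab(G)=\astab^*(G),\qquad \LS_+(G)=\astab^*(G),\qquad \LS_+(G)=\stab(G),
\]
and ``$\LS_+(G)$ is a polytope'' are equivalent. (The relaxation ${\rm NB}(G)$ used there equals $\astab^*(G)$.) The first graphs with non-polyhedral $\LS_+(G)$ were found in \cite{BENT14}. We prove two of these equivalences for all graphs, so that only Conjecture~\ref{conj} is left.

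\begin{theorem}\label{thm:poly}
For every graph $G$, the set $\LS_+(G)$ is a polytope if and only if $G$ is $\LS_+$-perfect. Consequently, $\LS_+(G)=\astab^*(G)$ if and only if $\stab(G)=\astab^*(G)$.
\end{theorem}

Section~2 collects the earlier results that we need. Section~3 derives a linear certificate for facets and proves both theorems. Section~4 describes what remains open.

\section{State-of-the-Art}

\subsection{About $\LS_+$-perfect graphs}

Let $K\subseteq\R^{n+1}$ be the cone generated by the vectors $(1,x)$ with $x\in\estab(G)$. Then $x\in\LS_+(G)$ if there is a symmetric positive semi-definite matrix $Y$ such that
\[
Y\e_0={\rm diag}(Y)=(1,x),\qquad Y\e_i\in K,\quad Y(\e_0-\e_i)\in K\quad(i\in V).
\]
For an induced subgraph $G'$, the set $\LS_+(G')$ is the face of $\LS_+(G)$ on which the other coordinates vanish. So $\LS_+$-perfection is hereditary. We use four published results.

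\begin{theorem}[\cite{LS}]\label{thm:LS}
If positive semi-definiteness is dropped from the above definition, the resulting set is the polytope described by $0\le x\le 1$, the edge constraints and the odd cycle constraints.
\end{theorem}

\begin{theorem}[\cite{Sh}]\label{thm:Sh}
If $G$ is near-bipartite, every facet of $\stab(G)$ is a nonnegativity constraint or a joined antiweb constraint.
\end{theorem}

\begin{theorem}[\cite{BENT11,BENT17}]\label{thm:anti}
Let $\alpha(G)=2$ and let $G-v$ be an odd antihole. If $G$ is $\LS_+$-perfect, then $v$ is adjacent to all other nodes.
\end{theorem}

\begin{theorem}[\cite{BENW}]\label{thm:claw}
A claw-free $\LS_+$-perfect graph with a full-support facet is a clique, an odd hole, or the complete join of odd antiholes and a possibly empty clique.
\end{theorem}

\subsection{About facets and their roots}\label{sec:facets}

Let $a^Tx\le b$ be a full-support facet of $\stab(G)$. Its roots are maximal stable sets, and they have the following property.
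\begin{itemize}
\item[(F)] The roots span $\R^V$, and a linear function that is constant on the roots is a multiple of $a^Tx$.
\end{itemize}
If $G$ is a complete join, each root lies in one part, so the inequality restricts to a full-support facet of each part. Moreover, every facet other than a nonnegativity constraint is a full-support facet of the subgraph induced by its support. Thus the last two sentences of Theorem~\ref{thm:main} follow from the first. By Theorem~\ref{thm:Sh}, a co-connected near-bipartite graph with a full-support facet is an antiweb.

The first part of the next lemma is the weighted form of a lemma of Hajnal \cite{H}. The second part gives the known bound of a facet coefficient by the defect $a(V)-2b$, see \cite{LL}.

\begin{lemma}\label{lem:hajnal}
Let a graph have positive node weights $a$, and suppose that its stable sets of maximum weight $\beta$ have union $U$ and empty intersection. Then $a(U)\ge2\beta$. Moreover, for each $j\in U$, either $a(U)\ge2\beta+a_j$ or some edge $jk$ meets all these sets.
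\end{lemma}

\begin{proof}
List the sets one by one, and let $X$ and $I$ be the union and the intersection of those listed so far. Initially $a(X)+a(I)=2\beta$, and finally this quantity is $a(U)$. Adding a set $S$ changes it by $a(S\setminus X)-a(I\setminus S)$. The change is nonnegative because $I\cup(S\cap X)$ is stable.

For the second statement, begin with all the sets that avoid $j$. If $j$ then has a neighbor $k\in I$, the edge $jk$ meets all sets. Otherwise $(I\cup(S\cap X))+j$ is stable for the next set $S$, and the change is at least $a_j$. \qed
\end{proof}

By (F), no edge meets all roots of a full-support facet when $n\ge3$. Hence
\begin{equation}\label{eq:defect}
a(V)\ge 2b+a_v\qquad\mbox{for all }v\in V,\mbox{ if }n\ge3.
\end{equation}

A graph is \emph{$\alpha$-critical} if deleting any edge increases its stability number. In such a graph without isolated nodes, all degrees are at most $n-2\alpha+1$ \cite{H}. This implies the following standard fact.

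\begin{lemma}\label{lem:rank}
If $x(V)\le\alpha$ is a facet and $n\ge3$, then $n\ge2\alpha+2$ or $G$ is a chordless odd cycle.
\end{lemma}

\begin{proof}
By (\ref{eq:defect}) we may assume $n=2\alpha+1$. Take an $\alpha$-critical spanning subgraph $G'$ with $\alpha(G')=\alpha$. All roots meet a given component of $G'$ equally often, so $G'$ is connected by (F). Its degrees are at most two, so it is an odd cycle. This cycle has exactly $n$ maximum stable sets, and all of them must be roots. They cover all nonadjacent pairs of $G'$, hence $G=G'$. \qed
\end{proof}

\section{$\LS_+$-Perfect Graph Conjecture beyond claw-free graphs}

\subsection{Certificates and polyhedrality}

Let $\Q$ be the space of polynomials of degree at most two, modulo $x_i^2=x_i$ and $x_ix_j=0$ for $ij\in E$. It has a basis consisting of $1$, the $x_i$, and the $x_ix_j$ for nonadjacent pairs. We regard its elements as functions on stable sets. A \emph{product} is an element $x_i\ell$ or $(1-x_i)\ell$, where $\ell$ is $x_j$, or $1-x_j-x_k$ with $jk\in E$, or $1-x_j$ with $j$ isolated.

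The definition of $\LS_+(G)$ forces $Y_{ij}=0$ on edges, so $Y$ can be read as a linear functional $\mu$ on $\Q$. Thus $\LS_+(G)$ is the set of points $(\mu(x_i))_{i\in V}$, where $\mu(1)=1$ and $\mu$ is nonnegative on all products and on all squares of affine functions.

The next lemma adapts the argument showing that the nontrivial facets of the theta body are clique constraints \cite{GLS}.

\begin{lemma}\label{lem:cert}
Let $f$ be a nonzero affine function that is nonnegative on $\LS_+(G)$ and vanishes at $n$ affinely independent points of it. Then $f-cf^2$ is a nonnegative combination of products for some $c>0$.
\end{lemma}

\begin{proof}
The average over all stable sets is strictly positive on every nonzero square and every nonzero product. Hence the cone that they generate has a compact base and is closed. Every $\mu$ in the dual cone has $\mu(f)\ge0$; here note that $\mu(1)=0$ implies $\mu(x_i)=0$ for all $i$. So
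\[
f=\sum_t\ell_t^2+\sum_g\lambda_g\,g
\]
with affine functions $\ell_t$, products $g$ and $\lambda_g\ge0$. If $\mu$ represents a point where $f$ vanishes, then $\mu(\ell_t)^2\le\mu(\ell_t^2)=0$. Thus each $\ell_t$ is a multiple of $f$, and $\sum_t\ell_t^2=cf^2$ with $c\ge0$.

If $c=0$, then $f\ge0$ is valid for the polytope of Theorem~\ref{thm:LS} and defines a facet of it. For a bound or an edge constraint, $f-f^2=0$ after scaling. Otherwise we may take $f=k-x(O)$ for a cycle $O$ of length $2k+1$, and then $kf-f^2=\sum_{i\in O}x_if$. Here $x_if$ is the sum of the products $x_i(1-x_j-x_l)$, where $jl$ runs through the perfect matching of the path left after deleting $i$ and its two neighbors on $O$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:poly}]
Suppose that $\LS_+(G)$ is a polytope, and let $\mu$ represent a vertex $x^*$. For every facet $f\ge0$ through $x^*$, Lemma~\ref{lem:cert} gives $0\le\mu(f-cf^2)=-c\mu(f^2)$, so $\mu(f^2)=0$. The affine functions $\ell$ with $\mu(\ell^2)=0$ form a subspace, and the facets through $x^*$ span all affine functions vanishing at $x^*$. Therefore
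\[
0=\mu\big((x_i-x_i^*)^2\big)=x_i^*-(x_i^*)^2\qquad(i\in V).
\]
So every vertex is integral and $\LS_+(G)=\stab(G)$. The converse is clear. The second statement follows because $\astab^*(G)$ is a polytope. \qed
\end{proof}

For facets of $\stab(G)$ we obtain a linear system of polynomial size.

\begin{lemma}\label{lem:crit}
Let $n\ge4$. A full-support facet $a^Tx\le b$ of $\stab(G)$ is valid for $\LS_+(G)$ if and only if, for some $\kappa\ge0$,
\begin{equation}\label{eq:cert}
q:=(b-a^Tx)(\kappa+a^Tx)=\sum_g\lambda_g\,g,\qquad\lambda_g>0,
\end{equation}
where each term $g$ vanishes on all roots and is of one of the following types, with $i,j,k$ distinct:
\begin{itemize}
\item[(1)] $x_ix_j$, where $ij\notin E$;
\item[(2)] $x_i(1-x_j)$, where $ij\notin E$;
\item[(3)] $x_i(1-x_j-x_k)$, where $jk\in E$ and $ij,ik\notin E$;
\item[(4)] $(1-x_i)(1-x_j-x_k)$, where $jk\in E$ and $\{i,j,k\}$ is not a triangle.
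\end{itemize}
The terms of type (4) have total weight $\kappa b$.
\end{lemma}

\begin{proof}
Put $f=b-a^Tx$, so that $q=(\kappa+b)f-f^2$. If (\ref{eq:cert}) holds, every $\mu$ representing a point of $\LS_+(G)$ has $(\kappa+b)\mu(f)\ge\mu(f^2)\ge0$.

Conversely, apply Lemma~\ref{lem:cert} and put $\kappa=1/c-b$. Since $q$ vanishes on the roots, so does each term. By (F), $G$ has no isolated node. Every nonzero product not listed above is affine in at most three variables, so by (F) it does not vanish on all roots. Evaluation at the empty set gives the last statement, and also $\kappa\ge0$. \qed
\end{proof}

We say that $i$ \emph{owns} a term of type (2) or (3). A term of type (3) is written $(i;jk)$ and lies \emph{on} the edge $jk$. Every root containing $i$ then contains exactly one of $j$ and $k$. For a term of type (4), every root meets the \emph{triple} $\{i,j,k\}$. Evaluating (\ref{eq:cert}) at $\{v\}$ shows:
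\begin{itemize}
\item[(O)] If $a_v<b$, then $v$ owns a term, or the triple of some term of type (4) avoids $v$.
\end{itemize}

Put $\psi(w)=w(b-w)$ and
\[
\Phi=\sum_{\{i,j\}\ {\rm nonadjacent}}a_ia_j-\sum_{i\in V}\psi(a_i).
\]

\begin{lemma}\label{lem:phi}
If (\ref{eq:cert}) holds, then $\Phi\le\kappa\big(\frac52b-a(V)\big)$.
\end{lemma}

\begin{proof}
Let $\mu(1)=\frac52$, $\mu(x_i)=1$, and $\mu(x_ix_j)=\frac12$ for nonadjacent pairs. Then $\mu$ is nonnegative on all four types of terms, and $\mu(q)=\kappa(\frac52b-a(V))-\Phi$. \qed
\end{proof}

\subsection{Facets with a connected critical graph}

If the critical graph is connected, the facet is the rank constraint $x(V)\le\alpha$. Conversely, Chv\'atal \cite{Ch} showed that the rank constraint is a facet whenever the edges whose deletion increases $\alpha$ form a connected spanning subgraph. The following statement contains case (c) of Theorem~\ref{thm:main}. Its second alternative serves for cases (b) and (d).

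\begin{theorem}\label{thm:critical}
Let a full-support facet of $\stab(G)$ be valid for $\LS_+(G)$, and let its critical graph $H$ be connected. Assume that $H$ contains a cycle, or that any two roots with a common node $i$ are linked by a sequence of exchanges keeping $i$. Then $G$ is a clique, or $G$ is a near-bipartite antiweb and $H$ is a cycle.
\end{theorem}

\begin{proof}
We have $a=\uno$ and $b=\alpha$. By Lemma~\ref{lem:rank} we may assume $\alpha\ge2$ and $n\ge2\alpha+2$. Then $G$ is co-connected, since every critical edge lies within a component of the complement. Take a certificate (\ref{eq:cert}). Fix a root $S_0$ and, for each edge $uv$ of $H$, a set $C_{uv}$ such that $C_{uv}+u$ and $C_{uv}+v$ are roots.

\begin{myclaim}\label{cl:tree}
We have $\kappa=0$, and there are no terms of type (2) or (4). For every term $(i;jk)$ and every spanning tree $R$ of $H$, one of the following holds:
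\begin{itemize}
\item $jk$ is an edge of $R$ and $i\in C_{jk}$;
\item $i$ is an inner node of the path in $R$ from $j$ to $k$, and its two edges $e,e'$ on this path satisfy $k\in C_e$ and $j\in C_{e'}$.
\end{itemize}
\end{myclaim}

For $h\in\Q$, let $L(h)\in\R^V$ be the unique vector with
\[
L_u(h)-L_v(h)=h(C_{uv}+u)-h(C_{uv}+v)\quad(uv\in R),\qquad\sum_{u\in S_0}L_u(h)=h(S_0).
\]
The map $L$ is linear and depends only on the values of $h$ on roots. Also $L(x_i)=\e_i$ and $L(1)=\uno/\alpha$. Define a functional on $\Q$ by
\[
\mu(1)=4+\tfrac2\alpha,\qquad\mu(x_i)=2,\qquad\mu(x_ix_j)=L_i(x_ix_j)+L_j(x_ix_j)\quad(i\ne j).
\]
On roots, $\sum_{j\ne i}x_ix_j=(\alpha-1)x_i$. Hence the values $\mu(x_ix_j)$ add up to $n(\alpha-1)$ over all pairs. Since $q=\kappa\alpha+(\alpha-1-\kappa)x(V)-2\sum_{\{i,j\}}x_ix_j$, we get
\begin{equation}\label{eq:muq}
\mu(q)=2\kappa(2\alpha+1-n)\le0 .
\end{equation}

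We now evaluate $\mu$ on a term $g$, using $L(g)=0$. For type (1), $\mu(g)=0$. For type (2), $L(x_ix_j)=\e_i$ and so $\mu(g)=1$. For the other types put $y=L(x_ix_j)$ and $\gamma=y_j-y_k$. Then
\[
\begin{array}{lll}
\mbox{type (3):}\quad&L(x_ix_k)=\e_i-y,&\mu(g)=1-\gamma,\\[1mm]
\mbox{type (4):}&L(x_ix_k)=\e_i+\e_j+\e_k-\uno/\alpha-y,\qquad&\mu(g)=\gamma .
\end{array}
\]
Let $j=v_0,v_1,\dots,v_m=k$ be the path in $R$, and write $C_s=C_{v_sv_{s+1}}$. An exchange can change $x_ix_j$ only if it moves $i$ or $j$. Summing along the path gives
\[
\gamma=[i\in C_0]+\begin{cases}[j\in C_r]-[j\in C_{r-1}]&\mbox{if }i=v_r,\\ 0&\mbox{if $i$ is not on the path,}\end{cases}
\]
where $[\cdot]$ is $1$ or $0$ according as the condition holds or not.

Consider type (3). If $i\in C_0$, then the root $C_0+v_1$ must contain $k$. As $k$ is adjacent to $j$, we get $v_1=k$ and $\gamma=1$. If $i\notin C_0$, then $\gamma\le1$. Equality requires $i=v_r$, $j\in C_r$ and $j\notin C_{r-1}$, and then $k\in C_{r-1}$.

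Consider type (4). If $i\in C_0$, then $\gamma\ge0$. If $ij\in E$, then $y=0$. In the remaining case the root $C_0+v_1$ avoids $i$ and $j$, so $v_1=k$ and $\gamma=0$.

Thus $\mu$ is nonnegative on all terms. By (\ref{eq:muq}), $\kappa=0$ and $\mu$ vanishes on all terms. This excludes types (2) and (4), and gives $\gamma=1$ for type (3). $\Diamond$

\medskip
Let $W_{ij}$ be the total weight of the terms $(i;jk)$, summed over $k$. The coefficient of $x_ix_j$ in (\ref{eq:cert}) shows that $W_{ij}+W_{ji}\ge2$ for every nonadjacent pair. By Claim~\ref{cl:tree} such a pair lies in a root. So there are no terms of type (1), and $W_{ij}+W_{ji}=2$.

The coefficient of $x_i$ shows that each node owns terms of total weight $\alpha-1$. Therefore, for every root $S$ and every $j\in S$,
\begin{equation}\label{eq:flow}
\sum_{i\in S-j}W_{ji}=\alpha-1,\qquad\mbox{and hence}\qquad\sum_{i\in S-j}W_{ij}=\alpha-1 .
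\end{equation}

\begin{myclaim}\label{cl:edges}
$H$ has exactly $n$ edges, and every term $(i;jk)$ has $jk\in H$ and $i\in C_{jk}$.
\end{myclaim}

Let $jk\in H$. If $i\in C_{jk}$ owns a term $(i;jl)$, then $l$ lies in the root $C_{jk}+k$, so $l=k$. By (\ref{eq:flow}), the terms on $jk$ owned by nodes of $C_{jk}$ have total weight $\alpha-1$. All terms together have weight $n(\alpha-1)$. The claim follows unless $H$ is a tree.

If $H$ is a tree, the second alternative of the hypothesis applies. For a term $(i;jk)$, link a root containing $i,j$ to a root containing $i,k$ by exchanges keeping $i$. One of them replaces $j$ by $k$. So $jk\in H$, and $i\in C_{jk}$ by Claim~\ref{cl:tree}. The total weight is then $(n-1)(\alpha-1)$, a contradiction. $\Diamond$

\begin{myclaim}
$H$ is a cycle.
\end{myclaim}

Let $Z$ be the unique cycle of $H$. For an edge $jk$ of $Z$, apply Claim~\ref{cl:tree} to $R=H-jk$: every term on $jk$ is owned by a node of $Z$. The terms on edges of $Z$ have total weight $|Z|(\alpha-1)$, so the nodes of $Z$ own no other terms.

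Suppose that $jk\in H$ with $j\in Z$ and $k\notin Z$, and put $S=C_{jk}+j$. The sum of $W_{il}$ over $i,l\in S\cap Z$ equals $(\alpha-1)|S\cap Z|$. By (\ref{eq:flow}), this leaves $W_{ij}=0$ for all $i\in S\setminus Z$. So the terms on $jk$ are owned by nodes of $Z$, a contradiction. $\Diamond$

\medskip
Finally, let $v$ be a node with edges $e,e'$ in $H$, and let $j$ be a node of $G\ominus v$. If $W_{jv}>0$, then $j\in C_e\cup C_{e'}$ by Claim~\ref{cl:edges}. Otherwise there is a term $(v;jk)$, and Claim~\ref{cl:tree} with $R=H-jk$ gives the same conclusion. Thus two stable sets cover $G\ominus v$. So $G$ is near-bipartite, and it is an antiweb by Theorem~\ref{thm:Sh}. \qed
\end{proof}

A connected $\alpha$-critical graph has a rank facet \cite{Ch} and is its own critical graph. If it has at least three nodes, it is not bipartite and so contains a cycle. We conclude:

\begin{corollary}
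The only connected $\alpha$-critical graphs that are $\LS_+$-perfect are cliques and odd holes.
\end{corollary}

\subsection{Facets without forcing}

We turn to case (d). The counting step is in the style of de Bruijn and Erd\H{o}s \cite{dBE}.

\begin{theorem}\label{thm:forcing}
Let $G$ be co-connected, and let a full-support facet $a^Tx\le b$ of $\stab(G)$ be valid for $\LS_+(G)$. If no node forces another one and $a(V)\ge\frac52b$, then $G$ is an antiweb.
\end{theorem}

\begin{proof}
Graphs with at most three nodes are near-bipartite, so let $n\ge4$. The sets $S-i$, for the roots $S$ containing $i$, are the maximum weight stable sets of $G\ominus i$. Their intersection is empty. So by Lemma~\ref{lem:hajnal} each summand in
\[
2\Phi=\sum_{i\in V}a_i\big(a(G\ominus i)-2(b-a_i)\big)
\]
is nonnegative, while $\Phi\le0$ by Lemma~\ref{lem:phi}. Hence all summands vanish. By Lemma~\ref{lem:hajnal} again, every node of $G\ominus i$ lies in a root with $i$, and is an end of an \emph{$i$-tight} edge, that is, an edge of $G\ominus i$ meeting all roots containing $i$.

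The $i$-tight edges form a bipartite graph, say with $c_i$ components. A root $S$ containing $i$ chooses one side of each component. So the span of these roots has dimension $r_i\le c_i+1\le|S|$. For a basis $B$ of $\R^V$ consisting of roots,
\[
n=\sum_{S\in B}\sum_{i\in S}\frac1{|S|}\le\sum_{i\in V}\ \sum_{S\in B,\ S\ni i}\frac1{r_i}\le n .
\]
Every root belongs to such a basis. Thus $r_i=c_i+1=|S|$ for all roots $S$ and all $i\in S$.

In particular, intersecting roots have the same size. As $G$ is co-connected and every nonadjacent pair lies in a root, all roots have the same size, and $a$ is constant by (F). Moreover, each side of each component is chosen by some root. So it is a single node, and the $i$-tight edges form a perfect matching of $G\ominus i$.

Let $S\neq S'$ be roots containing $i$. For each matching edge $e$ on which they differ, let $s_e\in S$ and $s'_e\in S'$ be its ends. Draw an arc from $e$ to $e'\ne e$ if $s'_e$ is adjacent to $s_{e'}$. In that case every root containing $i$ and $s'_e$ contains $s'_{e'}$. A directed cycle would make the choices on two matching edges always agree, contradicting $r_i=c_i+1$. So some $e$ has no outgoing arc, and $S-s_e+s'_e$ is a root closer to $S'$.

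Hence $S$ and $S'$ are linked by exchanges keeping $i$. It follows that any two roots are linked by exchanges. So all roots meet a given component of the critical graph equally often, and this graph is connected by (F). Theorem~\ref{thm:critical} applies. \qed
\end{proof}

\subsection{Graphs with $\alpha(G)\le3$}

It remains to prove case (b).

\begin{theorem}\label{thm:three}
Let $G$ be co-connected and $\LS_+$-perfect, with a full-support facet $a^Tx\le b$ whose roots have at most three nodes. Then $G$ is an antiweb.
\end{theorem}

\begin{proof}
Let $n\ge2$. Roots are maximal stable sets and $G$ is co-connected, so every root has two or three nodes. If all have two, then $a$ is constant by (F), so $\alpha(G)=2$ and Theorem~\ref{thm:claw} applies. We therefore assume that some root has three nodes, which implies $n\ge4$.

If all roots have three nodes, then $a$ is constant, and by Lemma~\ref{lem:rank} either $G=C_7$ or $a(V)\ge\frac83b$. Otherwise some node has weight at least $b/2$, and (\ref{eq:defect}) gives $a(V)\ge\frac52b$. Take a certificate (\ref{eq:cert}). By Lemma~\ref{lem:phi} we may assume
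\begin{equation}\label{eq:phi0}
\Phi\le0 .
\end{equation}

The \emph{link} of a node $v$ is the graph formed by the pairs $pq$ for which $\{v,p,q\}$ is a root.

\begin{myclaim}\label{cl:link}
Every link is bipartite.
\end{myclaim}

Let $O$ be a shortest odd cycle in the link of $v$. Its nodes have a common weight $w$, and $b=a_v+2w$. Two nodes of $O$ are therefore nonadjacent in $G$ exactly when they are adjacent in the link. Also $O$ is not a triangle, since $a_v+3w>b$. So $O$ induces an odd antihole in $G$.

No set meets every edge of an odd cycle exactly once, so $v$ owns no term. By (O), some triple avoiding $v$ meets all roots, and in particular all edges of $O$. Hence $|O|=5$ and the triple lies in $O$. Thus every root meets $O$.

It follows that no node $z\notin O$ is adjacent to all of $O$. By Theorem~\ref{thm:anti}, $z$ forms a stable set with some edge of the cycle $O$, and so $a_z\le a_v$. A root with two nodes would have weight at most $w+\max(w,a_v)<b$. So all roots have three nodes and $a$ is constant. Now the five edges of $G[O]$ are critical, and so is $vz$ for every $z\notin O+v$.

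By (F), $x(O)$ is not constant on the roots, so some root $\{p,y,z\}$ meets $O$ only in $p$. Choose edges $e_y,e_z$ of the cycle $O$ that form roots with $y$ and $z$, respectively. If they intersect, replace $p$ by a common node; the set $\{p,y,z\}$ is still a root. If they are disjoint and both avoid $p$, then $p$ is next to an end of $e_y$ on the cycle. In every case, some root consists of $p$, another node of $O$, and one of $y,z$. This gives a critical edge between $O$ and $V\setminus O$.

So the critical graph is connected and contains a cycle. By Theorem~\ref{thm:critical}, $G$ is near-bipartite. But $G\ominus v$ contains the $5$-hole $G[O]$, a contradiction. $\Diamond$

\medskip
We next bound $\Phi$ from below. Call two roots \emph{neighbors} if they share exactly two nodes; then both have three nodes. We use three notions.
\begin{itemize}
\item A \emph{block} is a connected component of the set of all roots under this relation. A root with two nodes is a block by itself.
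\item A \emph{sheet} at $v$ is a connected component of the set of roots containing $v$. It has weight $a_v$ and belongs to a single block. Each root determines one sheet at each of its nodes.
\item For neighbors $C+u$ and $C+u'$, call the corresponding sheets at $u$ and $u'$ equivalent. The classes of the equivalence relation so generated are the \emph{tracks}.
\end{itemize}
All sheets of a track $t$ have the same weight $w_t$, and all roots of a block use a given track equally often.

A pair of nodes contained in a root determines one block and one pair of sheets, which we call an \emph{edge} of that block. For a block $K$, let $\Phi_K$ be the sum of $a_ua_v$ over its edges, minus the sum of $\psi(a_v)$ over its sheets.

\begin{myclaim}\label{cl:block}
For every block $K$ and every track $t_0$ of $K$,
\[
\Phi_K+\sum_{t\ne t_0}\psi(w_t)\ge0,
\]
where $t$ runs over the tracks of $K$. The inequality is strict if $K$ consists of roots with three nodes and has more than one track.
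\end{myclaim}

For a root with two nodes, the left side is zero. So let $K$ consist of roots with three nodes, and let $n_t$ be the number of sheets in track $t$.

Suppose that $K$ has three tracks $p,q,r$. The edges between any two of them, say $p$ and $q$, form a connected graph, so there are at least $n_p+n_q-1$ of them. As $\psi(w_p)=w_p(w_q+w_r)$, we get
\[
\Phi_K\ge-(w_pw_q+w_pw_r+w_qw_r).
\]
For $t_0=r$, say, the left side in the claim is at least $w_pw_q>0$.

Now let $K$ have $N$ sheets and $\tau\le2$ tracks, and view its roots as vectors indexed by the sheets. The vectors orthogonal to all of them are those that are constant on tracks and orthogonal to one root. So we can choose $N-\tau+1$ linearly independent roots in $K$. A sheet on $d$ edges corresponds to a component of a link with $d$ nodes. This component is bipartite by Claim~\ref{cl:link}, so the sheet is used by at most $d-1$ chosen roots.

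If $\tau=1$ and $K$ has $M$ edges, summing over all sheets gives $3N\le2M-N$. All weights are $b/3$, so $\Phi_K=(b/3)^2(M-2N)\ge0$.

If $\tau=2$, let each root use track $p$ twice and track $r$ once. Summing over the sheets of $r$ shows that there are at least $(N-1)+n_r=n_p+2n_r-1$ edges between $p$ and $r$. The edges inside $p$ form a connected graph. It is not bipartite, since otherwise exchanges would preserve its two sides and $p$ would not be a single track. So it has at least $n_p$ edges. With $\psi(w_p)=w_p^2+w_pw_r$ and $\psi(w_r)=2w_pw_r$ we obtain $\Phi_K\ge-w_pw_r$. Both $\psi(w_p)$ and $\psi(w_r)$ exceed $w_pw_r$. $\Diamond$

\begin{myclaim}\label{cl:equal}
We have $\Phi=0$, and every nonadjacent pair lies in a root. The blocks of roots with three nodes have one track each, have pairwise disjoint node sets, and have only one sheet at each of their nodes.
\end{myclaim}

Let $m_v$ be the number of sheets at $v$. Then
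\begin{equation}\label{eq:sum}
\Phi\ge\sum_K\Phi_K+\sum_{v\in V}(m_v-1)\psi(a_v),
\end{equation}
with equality only if every nonadjacent pair lies in a root.

Form a bipartite multigraph on the nodes and the tracks, in which each sheet joins its node to its track. Call its components \emph{classes}. The weight is constant on each class. A class $X$ with $\tau_X$ tracks is connected, so its nodes satisfy
\begin{equation}\label{eq:class}
\sum_{v\in X}(m_v-1)\ge\tau_X-1,
\end{equation}
with equality only if $X$ is a tree.

The number of nodes that a root has in $X$ depends only on its block. These numbers form a matrix with a row for each block and a column for each class. By (F) its columns are linearly independent. Hence we can \emph{select} one track from each class so that no block has two selected tracks. Now (\ref{eq:sum}), (\ref{eq:class}) and Claim~\ref{cl:block} give
\[
\Phi\ge\sum_K\Big(\Phi_K+\sum_{t\ {\rm of}\ K,\ {\rm not\ selected}}\psi(w_t)\Big)\ge0 .
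\]
By (\ref{eq:phi0}), equality holds throughout. So each block of roots with three nodes has a single track, and this track is selected. Different such blocks thus lie in different classes and share no node. Finally, every class is a tree, so no node has two sheets in the same track. $\Diamond$

\medskip
Let $K$ be a block of roots with three nodes, and let $U$ be its node set. All nodes of $U$ have weight $b/3$. By Claim~\ref{cl:equal}, the roots contained in $U$ are exactly those of $K$. As $K$ has one track and one sheet at each node, they span $\R^U$, and $x(U)\le3$ is a facet of $\stab(G[U])$. For the same reasons, its critical graph is connected and the second alternative of Theorem~\ref{thm:critical} holds. Hence $G[U]$ is an antiweb $A^3_m$, where $m\ge7$ by (\ref{eq:defect}).

Suppose that $U\ne V$. Since $G$ is co-connected, Claim~\ref{cl:equal} yields a root $\{v,y\}$ with $v\in U$ and $y\notin U$. Then $a(V)\ge\frac73b+\frac23b=3b$. As $\Phi=0$, Lemma~\ref{lem:phi} gives $\kappa=0$. By (O), $v$ owns a term, so at most two nodes other than $v$ meet all roots containing $v$. But, in the cyclic numbering of the antiweb, the three roots
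\[
\{v,y\},\qquad\{v-2,v-1,v\},\qquad\{v,v+1,v+2\}
\]
pairwise share only $v$. This contradiction shows that $G=A^3_m$. \qed
\end{proof}

Theorems~\ref{thm:claw}, \ref{thm:three}, \ref{thm:critical} and \ref{thm:forcing} give cases (a) to (d), respectively. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and future research}

Theorem~\ref{thm:poly} characterizes $\LS_+$-perfect graphs as the graphs with polyhedral $\LS_+(G)$, in parallel with perfect graphs and the theta body. Theorem~\ref{thm:main} extends the known range of Conjecture~\ref{conj} beyond claw-free graphs.

We have not proved the conjecture in general. By our results, a counterexample contains a co-connected induced subgraph with a full-support facet such that
\begin{itemize}
\item the subgraph contains a claw, and some root has at least four nodes;
\item the critical graph is disconnected or a tree;
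\item some node forces another one, or $a(V)<\frac52b$.
\end{itemize}
The proof of Theorem~\ref{thm:three} uses that roots of different blocks share at most one node. For larger roots, the natural definition of blocks allows them to share pairs of nodes, and the count (\ref{eq:sum}) fails. So $\alpha(G)=4$ is the next case to consider.

Theorems~\ref{thm:critical} and \ref{thm:forcing} assume only that the given facet is valid for $\LS_+(G)$. This suggests a stronger question: is every nontrivial facet of $\stab(G)$ that is valid for $\LS_+(G)$ a joined antiweb constraint? By Lemma~\ref{lem:crit}, this can be tested for any given facet by linear programming.

\end{document}
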